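\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Syzygy bundles in Kodaira dimension zero]{On stability of syzygy bundles on varieties with numerically trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample and globally generated line bundle on a minimal surface of Kodaira dimension zero, or on an abelian variety of any dimension, over an algebraically closed field of any characteristic. We show that the syzygy bundle $M_L$ is cohomologically stable with respect to $L$. This removes the hypothesis on the characteristic from a theorem of Mukherjee--Raychaudhury, and the hypothesis on abelian subvarieties from a theorem of Caucci--Lahoz. We also show that the result does not extend to all varieties with numerically trivial canonical bundle: in every dimension $n\geq 13$ there is a simply connected Calabi--Yau variety with an ample and globally generated $L$ such that $M_L$ is not semistable with respect to $L$.
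\end{abstract}

\maketitle

\section{Introduction}

A globally generated line bundle $L$ on a smooth projective variety $X$ determines a vector bundle $M_L$, its {\it syzygy bundle}, through the exact sequence
\begin{equation}\label{syz}
0\to M_L\to H^0(L)\otimes\cO_X\to L\to 0.
\end{equation}
When $L$ is sufficiently positive, the slope stability of $M_L$ is well understood. It holds on a curve of genus $g\geq1$ if $\deg L\geq 2g+1$, by Ein and Lazarsfeld (\cite{EL92}). It also holds for high powers of an ample line bundle, by Ein, Lazarsfeld and Mustopa on surfaces (\cite{ELM13}) and by Rekuski in higher dimensions (\cite{Rek24}). On the other hand, Sarkar has found unstable syzygy bundles on varieties of general type and Picard number one (\cite{Sar26}, Theorem C).

On surfaces with $K_X\equiv0$ no extra positivity seems to be needed. Camere proved the stability of $M_L$ for every ample and globally generated $L$ on a complex K3 surface (\cite{Cam12}), and Caucci and Lahoz proved it on abelian surfaces (\cite{CL21}). Our starting point is the theorem of Mukherjee and Raychaudhury (\cite{MR22}, Theorem 1.1). It gives cohomological stability on Enriques surfaces in characteristic $\neq2$ and on bielliptic surfaces in characteristic $\neq2,3$, and thereby settles all minimal complex surfaces of Kodaira dimension zero. This leads to the following question: {\it if $K_X\equiv0$ and $L$ is ample and globally generated, is $M_L$ stable with respect to $L$, whatever the dimension and the characteristic?}

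The known results in higher dimensions are all affirmative. On an abelian variety $A$ of dimension $n$, Caucci and Lahoz proved cohomological stability provided that
\begin{equation}\label{CL}
L^{\dim Z}\cdot Z\geq \frac{n!}{(n-\dim Z)!}\quad\textrm{for every abelian subvariety } 0\neq Z\subseteq A
\end{equation}
(\cite{CL21}, Theorem 1.5). By specializing from simple abelian varieties, they also obtained semistability when $L$ is a $d$-th power with $d\geq2$ (\cite{CL21}, Theorem 1.1; see \cite{JR25}, Section 5 for stability). In characteristic zero, Jiang and Ren applied the same specialization method to hyperk\"ahler varieties. They also treated Calabi--Yau complete intersections in projective space, and varieties with $K_X\equiv 0$ of Picard number one and dimension at most four (\cite{JR25}). Weighted complete intersections are treated in \cite{Sar26}, Theorem B.

Our first result is as follows.

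\begin{theorem}\label{A}
($=$ Theorems \ref{surf} and \ref{ab}) Let $X$ be a smooth minimal projective surface of Kodaira dimension zero, or an abelian variety of any dimension, over an algebraically closed field of any characteristic. If $L$ is ample and globally generated, then $M_L$ is cohomologically stable with respect to $L$.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{MR22}. It also covers K3 surfaces in positive characteristic, all Enriques surfaces in characteristic $2$, and the bielliptic and quasi-bielliptic surfaces in characteristics $2$ and $3$. For abelian varieties, it shows that \eqref{CL} is unnecessary.

Our second result answers the general question in the negative. A {\it Calabi--Yau variety} will mean a simply connected smooth complex projective variety $X$ with $K_X\cong\cO_X$ and $H^j(\cO_X)=0$ for $0<j<\dim X$.

\begin{theorem}\label{B}
($=$ Theorem \ref{cy})
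\begin{itemize}
\item[(1)] For every $n\geq13$ there is a Calabi--Yau variety of dimension $n$ with an ample and globally generated line bundle $L$ such that $M_L$ is not semistable with respect to $L$. For $n\geq14$ one can take $L$ very ample.
\item[(2)] For every $k\geq1$ there is a Calabi--Yau variety with a very ample line bundle $L$ such that none of $M_L,M_{2L},\dots,M_{kL}$ is semistable with respect to $L$.
\end{itemize}
\end{theorem}

By (2), Calabi--Yau varieties admit no dimension-free analogue of the bound $d\geq2$ of Caucci--Lahoz. We do not settle the question in dimensions $3\leq n\leq12$. Our examples have Picard number at least two, so the case of Picard number one, raised in \cite{JR25}, also remains open.

For surfaces we follow the plan of \cite{MR22}, which rests on Coand\u{a}'s use of Green's vanishing theorem (\cite{Coa11}). The canonical bundle formula replaces the explicit description of the fibrations. On non-simple abelian varieties Green's theorem is not sufficient (Remark \ref{example}), and we use it only as in \cite{CL21}, to exclude ample determinants. We then show, using translations and the theta group, that a destabilizing subsheaf of maximal slope would have small corank. A Chern class computation rules this out. In Theorem \ref{B} the destabilizing subsheaf is the syzygy bundle of a line bundle $N\subset L$. Such subsheaves were used by Devey, Hering, Jochemko and S\"u{\ss} to prove instability on toric surfaces for polarizations other than $L$ (\cite{DHJS24}).

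\medskip

\noindent\textbf{Conventions.} The base field is algebraically closed. It is arbitrary in Sections 2 and 3, and is $\mathbb{C}$ in Section 4. Line bundles are often written additively, $L^n$ is an intersection number, $E^*$ is the dual of $E$, and $\equiv$ stands for numerical equivalence. Stability always means slope stability.

\section{Preliminaries}

In this section and the next, $X$ is a smooth projective variety of dimension $n$ and $L$ is an ample and globally generated line bundle on $X$. For a line bundle $N$ on $X$ we set
$$V:=H^0(L),\qquad h:=\dim V,\qquad \tau(N):=\frac{N\cdot L^{n-1}}{L^n}.$$
Since $|L|$ defines a finite morphism, $h\geq n+1$.

\subsection{Stability} The slope of a torsion-free sheaf $E\neq0$ is $\mu_L(E)=c_1(E)\cdot L^{n-1}/\rank(E)$. The sheaf is {\it stable} (resp. {\it semistable}) if all its nonzero subsheaves of smaller rank have slope $<\mu_L(E)$ (resp. $\leq\mu_L(E)$). We write $\mu_{\max}(E)$ for the slope of its maximal destabilizing subsheaf.

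\begin{definition}
A vector bundle $E$ is {\it cohomologically stable} with respect to $L$ if $H^0(\wedge^rE\otimes N)=0$ whenever $0<r<\rank(E)$ and $N$ is a line bundle with $\mu_L(\wedge^rE\otimes N)\leq0$.
\end{definition}

Taking determinants of subsheaves, one sees that this property implies stability. For $E=M_L$ the conditions on $r$ and $N$ read
\begin{equation}\label{range}
0<r<h-1,\qquad \tau(N)\leq\frac{r}{h-1}.
\end{equation}
In particular they force $\tau(N)<1$. The next three results hold in every characteristic.

\begin{lemma}\label{green}
(\cite{Gre84}, Theorem 3.a.1; see also \cite{Coa11}) If $H^0(\wedge^rM_L\otimes N)\neq0$ for a line bundle $N$, then $h^0(N)>r$.
\end{lemma}

\begin{lemma}\label{KT}
(Khovanskii--Teissier; \cite{Laz04}, Section 1.6.A) Let $\alpha,\beta$ be ample $\mathbb{Q}$-divisor classes on an integral projective variety of dimension $d$. Then the sequence $(\alpha^j\cdot\beta^{d-j})_{0\leq j\leq d}$ is log-concave. In particular, $N^n\leq\tau(N)^nL^n$ for every ample $N$ on $X$.
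\end{lemma}

\begin{theorem}\label{LPS}
(Le Potier--Simpson, Langer; \cite{Lan04}, Theorem 3.3) Let $H$ be very ample on $X$ and let $r\geq 1$. There is a constant $c$ such that every $H$-semistable torsion-free sheaf $E$ of rank $r$ with $\mu_H(E)\geq0$ satisfies
$$h^0(E)\leq \frac{rH^n}{n!}\left(\frac{\mu_H(E)}{H^n}+c\right)^n.$$
\end{theorem}

\subsection{Surfaces of Kodaira dimension zero} A minimal surface of Kodaira dimension zero has $K_X\equiv0$ and $\chi:=\chi(\cO_X)\in\{0,1,2\}$ (\cite{BM77}). Its intersection form is even by Riemann--Roch.

\begin{proposition}\label{surfprel}
Let $X$ be a minimal surface of Kodaira dimension zero.
\begin{itemize}
\item[(a)] If $N$ is nef and big, then $h^0(N)=\chi+\frac12N^2$.
\item[(b)] Let $g:X\to B$ be a morphism onto a smooth curve with $g_*\cO_X=\cO_B$, and let $G$ be a fibre. Then $L\cdot G\geq2$. If $B\cong\PP^1$ and $\chi\leq1$, then $L\cdot G\geq4$.
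\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $D$ be nef and big on a surface which is neither of general type nor quasi-elliptic of Kodaira dimension one. Then $H^j(K_X+D)=0$ for $j>0$, also in positive characteristic (\cite{Ter99}, Theorem 1.6; see also \cite{Muk13}). Apply this to $D=N-K_X$ and use Riemann--Roch.

(b) Every effective divisor $C\neq0$ with $C^2=0$ has $L\cdot C\geq2$. Indeed, if $L\cdot C=1$, then $C$ is integral and $|L|$ maps it finitely and birationally onto a line. So $C\cong\PP^1$, whereas $p_a(C)=1$ by adjunction. This proves the first assertion.

The fibration $g$ is relatively minimal, and it is elliptic or quasi-elliptic. If $B\cong\PP^1$ and there is no multiple fibre, the canonical bundle formula (\cite{BM77}, Theorem 2) gives $K_X\equiv(\chi-2)G$, so $\chi=2$. Hence for $\chi\leq1$ some fibre has the form $kC$ with $k\geq2$, and $L\cdot G=kL\cdot C\geq4$.
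\end{proof}

\subsection{Abelian varieties} Let $X=A$ be an abelian variety; our general reference is \cite{Mum70}. A line bundle $N$ defines a homomorphism $\phi_N:A\to\Pic^0(A)$, $x\mapsto t_x^*N\otimes N^*$, with kernel $K(N)$. It is zero only if $N\equiv0$. If $N$ is ample, then $\phi_N$ is an isogeny, $N$ has no higher cohomology, and $h^0(N)=N^n/n!$. If $N$ is effective but not ample, then $K(N)^0_{\rm red}$ is a nonzero abelian subvariety, and $N$ is numerically trivial on all its translates.

The theta group $\mathcal{G}(L)$ is a central extension of the finite group scheme $K(L)$ by $\mathbb{G}_m$. It acts on $L$, compatibly with the action of $K(L)$ on $A$.

\begin{theorem}\label{theta}
(\cite{Mum66}, \S1, Theorem 2; for inseparable $\phi_L$ see \cite{Sek77} or \cite{MB85}, Chapter V) The representation $V=H^0(L)$ of the group scheme $\mathcal{G}(L)$ is irreducible.
\end{theorem}

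The familiar device of pulling back by multiplication maps removes the constant $c$ from Theorem \ref{LPS}.

\begin{lemma}\label{generic}
Let $E$ be an $L$-semistable torsion-free sheaf of rank $r$ on $A$, with $s:=\mu_L(E)/L^n>0$. Then $h^0(E\otimes\alpha)\leq rs^nh$ for general $\alpha\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
Let $e$ be the minimum of $h^0(E\otimes\alpha)$; it is attained on a dense open subset of $\Pic^0(A)$. Let $k>0$ be invertible in the base field. Then $[k]:A\to A$ is an \'etale Galois cover, and $[k]_*\cO_A$ is a direct sum of $k^{2n}$ line bundles in $\Pic^0(A)$. Thus $h^0([k]^*E)\geq k^{2n}e$.

The map $[k]^*$ multiplies numerical classes of divisors by $k^2$. The maximal destabilizing subsheaf of $[k]^*E$ is Galois invariant and descends, so $[k]^*E$ is semistable. Theorem \ref{LPS} with $H=3L$ gives
$$k^{2n}e\leq \frac{r\,3^nL^n}{n!}\left(\frac{k^2s}{3}+c\right)^n.$$
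Divide by $k^{2n}$ and let $k\to\infty$.
\end{proof}

\section{Syzygy bundles on surfaces and abelian varieties}

This section contains the proof of Theorem \ref{A}.

\subsection{Stability on surfaces} The argument does not distinguish between the classes of surfaces, except through the value of $\chi$.

\begin{theorem}\label{surf}
Let $X$ be a minimal surface of Kodaira dimension zero and let $L$ be ample and globally generated. Then $M_L$ is cohomologically stable with respect to $L$.
\end{theorem}

\begin{proof}
Let $r$ and $N$ satisfy \eqref{range}. By Lemma \ref{green} it suffices to prove $h^0(N)\leq r$, so we may suppose $h^0(N)\geq2$. Removing the fixed part of $|N|$ preserves $h^0(N)$ and does not increase $\tau(N)$. Hence we may also suppose that $|N|$ has no fixed component. Then $N$ is nef, and $\tau:=\tau(N)$ satisfies $0<\tau<1$. As $\tau(h-1)\leq r$, it is enough to show that
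\begin{equation}\label{goal}
h^0(N)-1<\tau(h-1).
\end{equation}
Put $d=L^2$ and $a=L\cdot N=\tau d$. By Proposition \ref{surfprel} we have $h=\chi+d/2$.

\smallskip
\noindent\underline{Case 1: $N^2>0$.} By Proposition \ref{surfprel} (a), the inequality \eqref{goal} is equivalent to
$$2(\chi-1)(1-\tau)<a-N^2.$$
The Hodge index theorem gives $N^2\leq\tau a<a$. So the inequality is clear unless $\chi=2$ and $a=N^2+1$. In that case $N^2\geq2$ gives $\tau\geq N^2/(N^2+1)\geq2/3$, and the inequality holds again.

\smallskip
\noindent\underline{Case 2: $N^2=0$.} Now $|N|$ is base point free. Its Stein factorization is a fibration $g:X\to B$ over a smooth curve, and $N=g^*P$ with $m:=\deg P\geq1$ and $h^0(N)=h^0(P)$. Let $e\geq2$ be the degree of $L$ on a fibre, so that $\tau=me/d$.

If $B$ is not rational, then $h^0(N)\leq m\leq\tau d/2\leq\tau h$, and \eqref{goal} follows from $\tau<1$. If $B\cong\PP^1$, then $h^0(N)-1=m$ and \eqref{goal} says that $d<e(h-1)$. For $\chi=2$ we have $e(h-1)\geq d+2$. For $\chi\leq1$ we have $e\geq4$ by Proposition \ref{surfprel} (b), and $d\leq2h<4(h-1)$ because $h\geq3$.
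\end{proof}

\subsection{Subsheaves of small corank} The next lemma holds on every smooth projective variety $X$. It shows that a subsheaf whose rank lies between $h-n$ and $h-2$ cannot destabilize $M_L$.

\begin{lemma}\label{corank}
Let $S\subseteq M_L$ be a saturated subsheaf of rank $r\geq h-n$. Then $\tau(\det S^*)\geq1$.
\end{lemma}

\begin{proof}
The quotient $(V\otimes\cO_X)/S$ is torsion-free of rank $f=h-r$, and $1\leq f\leq n$. Outside a closed subset of codimension $\geq2$ it is locally free, and so defines a morphism to the Grassmannian of $r$-dimensional subspaces of $V$. Let $\pi:X'\to X$ be the closure of the graph, and put $L'=\pi^*L$. The tautological sequence pulls back to an exact sequence of vector bundles
$$0\to S'\to V\otimes\cO_{X'}\to Q'\to0.$$
Set $a_j=c_j(Q')\cdot L'^{\,n-j}$. Then $a_0=L^n$, and the projection formula gives $a_1=\tau(\det S^*)L^n$.

The surjection $V\otimes\cO_{X'}\to L'$ kills $S'$ on a dense open subset, hence everywhere. So $Q'$ surjects onto $L'$, and the bundle $Q'^*\otimes L'$ of rank $f$ has a nowhere vanishing section. Therefore
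\begin{equation}\label{alt}
0=c_f(Q'^*\otimes L')\cdot L'^{\,n-f}=a_0-a_1+a_2-\cdots+(-1)^fa_f.
\end{equation}

Let $p:P\to X'$ be the bundle of lines in $S'$, and let $\zeta$ be the dual of the tautological line bundle. It is globally generated, as $S'$ is a subbundle of a trivial bundle. The Segre classes of $S'$ are the Chern classes of $Q'$, so
$$a_j=\zeta^{r-1+j}\cdot (p^*L')^{n-j}\qquad(0\leq j\leq n).$$
Suppose that $a_1<a_0$. Add a small ample class to each of $\zeta$ and $p^*L'$. The perturbed numbers $a_j$ are positive and still satisfy $a_1<a_0$. They are log-concave by Lemma \ref{KT}, hence decreasing. In the limit we obtain $a_0>a_1\geq a_2\geq\dots\geq a_n\geq0$. The sum in \eqref{alt} is then at least $a_0-a_1>0$, a contradiction.
\end{proof}

\subsection{Stability on abelian varieties} Let $X=A$ be an abelian variety, let $Z\neq0$ be an abelian subvariety, and let $q:A\to A/Z$ be the quotient map. By cohomology and base change, $q^*q_*L$ is a vector bundle whose fibre at $x$ is $H^0(L|_{x+Z})$. Define
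$$M_{L,Z}:=\ker\left(V\otimes\cO_A\to q^*q_*L\right)\subseteq M_L.$$
This subsheaf is saturated in $V\otimes\cO_A$ and invariant under $\mathcal{G}(L)$. The image of $V$ in $H^0(L|_{x+Z})$ generates a nontrivial line bundle, so it has dimension $\geq 2$. Thus $\rank(M_{L,Z})\leq h-2$.

\begin{proposition}\label{key}
Every nonzero subsheaf of $M_{L,Z}$ has slope strictly less than $\mu_{\max}(M_L)$.
\end{proposition}

\begin{proof}
Suppose not, and let $S$ be the maximal destabilizing subsheaf of $M_{L,Z}$. It is semistable, it is saturated in $V\otimes\cO_A$, and $\mu_L(S)=\mu_{\max}(M_L)\geq\mu_L(M_L)$. With $r=\rank(S)\leq h-2$ and $\tau=\tau(\det S^*)$, this gives
\begin{equation}\label{tau}
\tau\leq\frac{r}{h-1}<1.
\end{equation}
We also have $\tau>0$. Indeed, the Pl\"ucker coordinates of $S\subset V\otimes\cO_A$ are sections of $\det S^*$, not all zero. If $\tau\leq0$, this line bundle is trivial and the coordinates are constant. Then $S$ is a trivial bundle, contrary to $H^0(M_L)=0$.

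\smallskip
\noindent\underline{Step 1: the restriction map $V^*\to\Hom(S,\cO_A)$ is injective.} The sheaf $M_{L,Z}\otimes L^*$ is $K(L)$-equivariant, so $K(L)$ acts on its Quot scheme. By the uniqueness of $S$, the point defined by $S\otimes L^*$ is fixed by all closed points of $K(L)$. It is a reduced isolated point, since its tangent space is $\Hom(S,M_{L,Z}/S)=0$. Hence it is fixed by the group scheme $K(L)$, and $S$ is $\mathcal{G}(L)$-invariant. The kernel of $V^*\to\Hom(S,\cO_A)$ is therefore a subrepresentation of $V^*$. It is proper because $S\neq0$, so it vanishes by Theorem \ref{theta}.

\smallskip
\noindent\underline{Step 2: $\Hom(S,t_x^*M_L)=0$ for general $x\in A$.} Let $T$ be the maximal destabilizing subsheaf of $M_L$. The image of a nonzero map $S\to t_x^*M_L$ is semistable of slope $\mu_{\max}(M_L)$ and lies in $t_x^*T$. Thus $S$ and $t_x^*T$ have a common Jordan--H\"older factor, up to reflexive hull (\cite{HL10}, Section 1.6). Fix Jordan--H\"older filtrations of $S$ and $T$. We obtain $\det G\cong t_x^*\det G'$ for one of the finitely many pairs of factors $G$ of $S$ and $G'$ of $T$. Since $\tau>0$, the line bundle $\det G'$ has negative degree, so $\phi_{\det G'}\neq0$. Each pair therefore confines $x$ to a proper closed subset of $A$.

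\smallskip
\noindent\underline{Step 3: $r\geq h-n$.} Let $x$ be general. Then $t_x^*L\cong L\otimes\alpha$ with $\alpha\in\Pic^0(A)$ general. We claim that the restriction map
$$\Hom\left(V,H^0(t_x^*L)\right)=\Hom(V\otimes\cO_A,t_x^*L)\longrightarrow\Hom(S,t_x^*L)$$
is injective. If $u$ lies in its kernel, then $u\otimes1:V\otimes\cO_A\to H^0(t_x^*L)\otimes\cO_A$ sends $S$ into $M_{t_x^*L}\cong t_x^*M_L$. By Step 2 it kills $S$, and Step 1 gives $u=0$.

Now apply Lemma \ref{generic} to the semistable sheaf $S^*\otimes L$, for which $s=1+\tau/r$. Using \eqref{tau} we get
$$h^2\leq h^0(S^*\otimes L\otimes\alpha)\leq rh\left(1+\frac{\tau}{r}\right)^n\leq rh\left(\frac{h}{h-1}\right)^n.$$
Hence $r\geq h(1-1/h)^n\geq h-n$, by Bernoulli's inequality.

\smallskip
Lemma \ref{corank} now yields $\tau\geq1$, which contradicts \eqref{tau}.
\end{proof}

\begin{theorem}\label{ab}
Let $A$ be an abelian variety and let $L$ be ample and globally generated. Then $M_L$ is cohomologically stable with respect to $L$.
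\end{theorem}

\begin{proof}
Suppose that $r$ and $N$ satisfy \eqref{range} and that $0\neq\omega\in H^0(\wedge^rM_L\otimes N)$. Let $I_\omega\neq0$ be the image of the contraction with $\omega$,
\begin{equation}\label{contr}
\wedge^{r-1}M_L^*\otimes N^*\longrightarrow M_L.
\end{equation}
We claim that $I_\omega\subseteq M_{L,Z}$ for some abelian subvariety $Z\neq0$.

By Lemma \ref{green}, $h^0(N)\geq r+1$. If $N$ were ample, Lemma \ref{KT} and \eqref{range} would give
$$h^0(N)\leq\tau(N)^nh\leq\tau(N)h\leq r+\frac{r}{h-1}<r+1.$$
So $N$ is effective but not ample, and it is numerically trivial on the translates of some $Z\neq0$. On a general translate $Z'$, the section $\omega$ restricts to a nonzero section of $\wedge^rV\otimes N|_{Z'}$. Hence $N|_{Z'}$ is trivial, and $\omega|_{Z'}$ is a constant $\omega_0\in\wedge^rV$. Let $U\subseteq V$ be the image of the contraction $\wedge^{r-1}V^*\to V$ with $\omega_0$. At every $y\in Z'$, the map \eqref{contr} on fibres has image $U$. The sections in $U$ therefore vanish at every point of $Z'$. So the map $I_\omega\to q^*q_*L$ is generically zero, hence zero. This proves the claim.

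We first deduce that $M_L$ is stable. Otherwise there is a subsheaf $S$ of slope $\mu_{\max}(M_L)$ and rank $r$ with $0<r<h-1$. Then $r$ and $N=\det S^*$ satisfy \eqref{range}, and $\det S\to\wedge^rM_L$ defines a section $\omega$ for which $I_\omega$ agrees with $S$ generically. As $M_{L,Z}$ is saturated, the claim gives $S\subseteq M_{L,Z}$. This contradicts Proposition \ref{key}.

Exterior powers of semistable bundles on $A$ are semistable. In characteristic zero this is \cite{HL10}, Corollary 3.2.10. In positive characteristic, semistable bundles on $A$ are strongly semistable because $\Omega_A$ is trivial (\cite{MeR83}, Theorem 2.1), and exterior powers preserve strong semistability (\cite{RR84}, Theorem 3.23).

Finally, let $r,N,\omega$ be arbitrary as in the first paragraph. The source of \eqref{contr} is semistable, and its slope is
$$\left(\frac{r-1}{h-1}-\tau(N)\right)L^n\geq-\frac{L^n}{h-1}=\mu_{\max}(M_L).$$
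Its quotient $I_\omega$ therefore has slope at least $\mu_{\max}(M_L)$. By the claim, this contradicts Proposition \ref{key}. So no such $\omega$ exists.
\end{proof}

\begin{remark}\label{example}
Let $A=E\times B$, where $E$ is an elliptic curve with origin $o$ and $(B,\Theta)$ is a principally polarized abelian surface. The line bundle $L=\cO_E(2o)\boxtimes\cO_B(7\Theta)$ is globally generated and primitive, and it violates \eqref{CL}. The pullback $N$ of $10\Theta$ has $\tau(N)=20/21$ and $h^0(N)=100>98=h$. Thus Lemma \ref{green} gives no information about this $N$.
\end{remark}

\section{Syzygy bundles on Calabi--Yau varieties}

We now work over $\mathbb{C}$ and prove Theorem \ref{B}.

\subsection{The construction} Fix integers $m,b\geq1$ and put $c=b+m+1$. For $i\geq2$ let
$$\mathcal{E}_i=\cO_{\PP^m}(b)^{\oplus i}\oplus\cO_{\PP^m}(c),\qquad P_i=\PP(\mathcal{E}_i),$$
where $P_i$ parametrizes rank one quotients and has dimension $n:=m+i$. Let $\xi$ be the tautological line bundle, and let $H$ be the pullback of $\cO_{\PP^m}(1)$. Then $\xi$ is very ample, $\eta:=\xi-bH$ is globally generated, and the choice of $c$ gives
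$$K_{P_i}=-(i+1)\xi+(ib+c-m-1)H=-(i+1)\eta.$$
We consider two smooth varieties of dimension $n$:
\begin{itemize}
\item[(I)] the double cover $X$ of $P_i$ branched along a general member of $|-2K_{P_i}|$;
\item[(II)] a general member $X$ of $|-K_{P_{i+1}}|$.
\end{itemize}
In both cases $L$ denotes the pullback of $\xi$ to $X$. It is ample and globally generated, and in case (II) it is very ample.

\begin{lemma}\label{isCY}
In both cases $X$ is a Calabi--Yau variety. In case (I), $h^0(L)=h^0(\mathcal{E}_i)$. In case (II), $h^0(jL)\leq h^0({\rm Sym}^j\mathcal{E}_{i+1})$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Write $P=P_i$ in case (I) and $P=P_{i+1}$ in case (II). The ramification and adjunction formulas give $K_X\cong\cO_X$. In case (I) the direct image of $\cO_X$ is $\cO_P\oplus K_P$. In case (II) there is an exact sequence $0\to K_P\to\cO_P\to\cO_X\to0$. Since $P$ is rational, it follows that $X$ is connected and that $H^j(\cO_X)=0$ for $0<j<n$. The statements on sections follow from $H^0(K_P+\xi)=0$ in case (I), and from $H^1(K_P+j\xi)=0$ in case (II).

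The general fibre of $X\to\PP^m$ is a smooth double cover of $\PP^i$ or a smooth hypersurface in $\PP^{i+1}$, so it is simply connected. The quotient of $\mathcal{E}_i$ (resp. $\mathcal{E}_{i+1}$) by $\cO(c)$ defines a divisor $\PP^m\times\PP^{i-1}$ (resp. $\PP^m\times\PP^{i}$) in $P$. On this divisor $\eta$ is pulled back from the second factor. Hence every member of a positive multiple of $\eta$ contains some $\PP^m\times\{z\}$, and so $X\to\PP^m$ has a section. In particular every fibre has a smooth point. By \cite{Nor83}, Lemma 1.5, the sequence $\pi_1(F)\to\pi_1(X)\to\pi_1(\PP^m)$ is then exact for a general fibre $F$. Thus $X$ is simply connected.
\end{proof}

\subsection{Instability of syzygy bundles} Set
$$s_\nu(i):=\left(\frac cb\right)^{\nu}\ \prod_{l=0}^{\nu-1}\frac{m-l}{m+i-1-l},\qquad \Sigma(i):=\sum_{\nu=1}^m s_\nu(i),\qquad w_j:=h^0(\cO_{\PP^m}(jc)).$$

\begin{lemma}\label{criterion}
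Let $(X,L)$ be as in (I) or (II), and let $j\geq1$. If
\begin{equation}\label{crit}
\Sigma(i)\left(h^0(jL)-w_j\right)<w_j-1,
\end{equation}
then $M_{jL}$ is not semistable with respect to $L$.
\end{lemma}

\begin{proof}
Let $N$ be the pullback of $cH$ to $X$. The summand $\cO(c)$ gives a nonzero section of $L-N$. Multiplication by its $j$-th power embeds the pullback $S$ of $M_{\cO_{\PP^m}(jc)}$ into $M_{jL}$. The bundle $S$ has rank $w_j-1$ and determinant $-jN$. Writing $\tau=N\cdot L^{n-1}/L^n$, we have $\mu_L(S)>\mu_L(M_{jL})$ if and only if
\begin{equation}\label{crit2}
\tau\left(h^0(jL)-w_j\right)<(1-\tau)(w_j-1).
\end{equation}

The ratio $\tau$ can be computed on $P_i$. This is clear in case (I). In case (II) it holds because $P_i$ is a divisor of class $\eta$ in $P_{i+1}$, while $X$ has class $(i+2)\eta$. On $P_i$ we have $\xi^n=\sigma_m$ and $H\cdot\xi^{n-1}=\sigma_{m-1}$, where $\sum_k\sigma_kt^k=(1-bt)^{-i}(1-ct)^{-1}$. Explicitly,
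$$\sigma_m=\sum_{\nu=0}^m\binom{m-\nu+i-1}{m-\nu}b^{m-\nu}c^\nu,$$
and $c\sigma_{m-1}$ is the sum of the terms with $\nu\geq1$. The ratio of the $\nu$-th term to the $0$-th term is $s_\nu(i)$. So $\tau=c\sigma_{m-1}/\sigma_m=\Sigma(i)/(1+\Sigma(i))$, and \eqref{crit2} is equivalent to \eqref{crit}.
\end{proof}

\begin{theorem}\label{cy}
\begin{itemize}
\item[(1)] For every $n\geq13$ there is a Calabi--Yau variety of dimension $n$ with an ample and globally generated line bundle $L$, very ample if $n\geq14$, such that $M_L$ is not semistable with respect to $L$.
\item[(2)] For every $k\geq1$ there is a Calabi--Yau variety with a very ample line bundle $L$ such that $M_{jL}$ is not semistable with respect to $L$ for any $1\leq j\leq k$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take $m=6$, $b=5$, $c=12$ and $i=n-6$. Then
$$h^0(\cO_{\PP^6}(5))=462,\qquad w_1-1=\binom{18}{6}-1=18563>40\cdot462.$$
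By Lemmas \ref{isCY} and \ref{criterion}, it suffices to have $i\,\Sigma(i)\leq40$ in case (I), or $(i+1)\Sigma(i)\leq40$ in case (II). Rounding up, one finds the following bounds for $s_\nu(i)$:
$$\begin{array}{c|cccccc}
\nu&1&2&3&4&5&6\\ \hline
i=7&1.20&1.31&1.26&1.01&0.61&0.21\\
i=8&1.11&1.11&0.97&0.70&0.38&0.12
\end{array}$$

\noindent\underline{Case 1: $n=13$.} We use (I) with $i=7$. The table gives $7\,\Sigma(7)\leq7\cdot5.6<40$.

\smallskip
\noindent\underline{Case 2: $n\geq14$.} We use (II) with $i\geq8$. Since $7(i+4)(i+5)-5(i+1)(i+16)=2(i-5)(i-6)\geq0$, we have
$$(i+1)\left(s_1(i)+s_2(i)\right)=\frac{72}{5}\cdot\frac{(i+1)(i+16)}{(i+4)(i+5)}\leq\frac{72}{5}\cdot\frac75=20.16.$$
The function $(i+1)/((i+4)(i+5))$ decreases for $i\geq8$, hence so does $(i+1)s_\nu(i)$ for each $\nu\geq3$. By the table, these four terms add up to at most $9\cdot2.17=19.53$. Thus $(i+1)\Sigma(i)<40$.

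\smallskip
(2) We use (II) with $b=m+1$, $c=2b$, $i=4m$ and $m$ large. Each factor $(m-l)/(m+i-1-l)$ is at most $1/4$, so $s_\nu(i)\leq2^{-\nu}$ and $\Sigma(i)<1$.

Let $1\leq j\leq k$. The bundle ${\rm Sym}^j\mathcal{E}_{i+1}$ is a direct sum of at most $(4m+2)^k$ line bundles. One of them is $\cO(2jb)=\cO(jc)$, and the others have degree at most $(2j-1)b$. Moreover
$$\frac{h^0(\cO_{\PP^m}((2j-1)b))}{w_j}=\prod_{l=1}^m\frac{(2j-1)b+l}{2jb+l}\leq\left(\frac{2k}{2k+1}\right)^m.$$
By Lemma \ref{isCY} we obtain
$$h^0(jL)-w_j\leq(4m+2)^k\left(\frac{2k}{2k+1}\right)^mw_j.$$
For $m\gg0$ the right-hand side is less than $w_j$, so $h^0(jL)-w_j\leq w_j-1$. Hence \eqref{crit} holds for all $1\leq j\leq k$.
\end{proof}

\end{document}
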